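\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Syl}{{\operatorname{Syl}}}
\newcommand{\cC}{{\mathcal{C}}}
\let\lam=\lambda
\let\vhi=\varphi
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Steinberg-like characters of alternating groups]
{Steinberg-like characters of alternating groups for the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Steinberg-like characters, alternating groups, Sylow 2-subgroups}

\subjclass[2020]{20C15, 20C30}

\begin{abstract}
A character of a finite group $G$ is Steinberg-like for a prime $p$ if it has
degree $|G|_p$ and is zero on all $p$-singular elements. Malle and Zalesski
classified these characters for the finite simple groups other than the
alternating groups at $p=2$. We settle the remaining case: for $n\ge5$, the
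group $A_n$ has such a character if and only if $n=6$ or one of $n$, $n-1$ is a
power of~$2$. More generally, we list all characters of $S_n$ and $A_n$ that
restrict to the regular character of a Sylow $2$-subgroup. For every $n$ we
also find the least degree of a character of either group that vanishes on all
non-trivial $2$-elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. By a character of a finite group $G$ we mean a non-zero,
possibly reducible, complex character. Following \cite{MZ}, a character is
$\Syl_p$-\emph{vanishing} if it is zero on every non-trivial $p$-element, and
$p$-\emph{vanishing} if it is zero on every element of order divisible by $p$.
In both cases its degree is a multiple of $|G|_p$. When the degree equals
$|G|_p$, the character is called $\Syl_p$-\emph{regular} in the first case and
\emph{Steinberg-like} in the second.

The character of a projective module of dimension $|G|_p$ in characteristic $p$
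is Steinberg-like; such modules were studied by Malle and Weigel \cite{MW}.
Pellegrini and Zalesski \cite{PZ} investigated Steinberg-like characters of
groups of Lie type in the defining characteristic. Malle and Zalesski
\cite[Thm.~1.1]{MZ} then classified them for all finite simple groups and all
primes, apart from one case which they left open: $G=A_n$ with $n\ge8$ and
$p=2$.

For this case they constructed examples when $n=2^k$ or $2^k+1$. They also
treated $S_n$ for $n\le12$ and $A_n$ for $10\le n\le16$ by computation
\cite[Lemma~6.11 and proof of Thm.~6.14]{MZ}, and reduced the general problem
to an unproved uniqueness statement for $S_{2^k}$ \cite[Thm.~6.12]{MZ}. The
problem is recalled as open in recent work of Lindzey \cite[\S5]{Li}, who
applies these examples in extremal combinatorics.

Our first result solves the problem, even for $\Syl_2$-regular characters. To
state it, let $[\lam]$ be the irreducible character of $S_n$ labelled by the
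partition $\lam$, and for $n\ge2$ put
$$\Gamma^+=\sum_{i\text{ even}}[n-i,1^i],\qquad
  \Gamma^-=\sum_{i\text{ odd}}[n-i,1^i],\qquad \Gamma=\Gamma^++\Gamma^-,$$
where $0\le i\le n-1$. Both $\Gamma^+$ and $\Gamma^-$ have degree $2^{n-2}$.

\begin{thm}   \label{thm:An}
 Let $n\ge5$. A character $\psi$ of $A_n$ is $\Syl_2$-regular if and only if
 one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $n=2^k$ and $\psi^{S_n}=\Gamma$ (one character);
  \item[\rm(2)] $n=2^k+1$ and $\psi^{S_n}\in\{\Gamma^+,\Gamma^-\}$ (three
   characters);
  \item[\rm(3)] $\psi$ is irreducible, and $n=6$, $\psi(1)=8$ (two characters)
   or $n=8$, $\psi(1)=64$ (one character);
  \item[\rm(4)] $n=8$, and $\psi$ is the restriction of $[8]+[5,3]+[5,1^3]$ or
   satisfies $\psi^{S_8}=\Gamma-[6,1^2]-[3,1^5]+[3^2,2]$ (three characters in
   all); or
  \item[\rm(5)] $n=9$ and $\psi^{S_9}=[8,1]+[5,1^4]+[2,1^7]+[3^3]$ (four
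   characters).
 \end{enumerate}
 It is Steinberg-like for $p=2$ precisely in cases {\rm(1)--(3)}.
\end{thm}

Together with \cite{MZ,PZ} this completes the classification of Steinberg-like
characters of finite simple groups. The corresponding list for $S_n$ is
Theorem~\ref{thm:Sn}.

Both lists come from a stronger statement. Recall that $|S_n|_2=2^{n-s(n)}$,
where $s(n)$ is the number of ones in the binary expansion of $n$. We can
describe the $\Syl_2$-vanishing characters of all degrees up to $2^{n-1}$.

\begin{thm}   \label{thm:gap}
 Let $n\ge10$ and let $\chi$ be a character of $S_n$ with $\chi(1)\le2^{n-1}$.
 Then $\chi$ is $\Syl_2$-vanishing if and only if $\chi=\Gamma$, or $n$ is not
 a power of $2$ and $\chi\in\{\Gamma^+,\Gamma^-,2\Gamma^+,2\Gamma^-\}$.
\end{thm}

The bound $n\ge10$ is best possible, by Theorem~\ref{thm:An}(5). We also obtain
the exact minimal degrees for all $n$.

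\begin{thm}   \label{thm:min}
 Let $n\ge2$. Put $m_n=2^{n-2}$ if $n$ is odd or $n=6$, and $m_n=2^{n-1}$
 otherwise.
 \begin{enumerate}
  \item[\rm(a)] The least degree of a $\Syl_2$-vanishing character of $S_n$ is
   $2^{n-1}$ if $n$ is a power of $2$, and $2^{n-2}$ otherwise.
  \item[\rm(b)] The least degree of a $2$-vanishing character of $S_n$ is $m_n$.
  \item[\rm(c)] For $A_n$, both least degrees are equal to $m_n/2$.
 \end{enumerate}
\end{thm}

For odd $p$, the treatment of $A_n$ in \cite{MZ} rests on the description by
Giannelli and Law \cite{GL} of the constituents of the permutation character on
a Sylow $p$-subgroup. For $p=2$ only partial results of this kind are known,
see \cite{Gi,GuL,Va}. We use instead the fact that the virtual character
$[4,2]-[2^2,1^2]$ of $S_6$ is supported on non-trivial $2$-elements. From it we
deduce, for $n\ge10$, that a $\Syl_2$-vanishing character with a non-hook
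constituent also has a non-hook constituent whose first row and first column
are both shorter than $3n/4$. This forces the degree to be large.

Section~\ref{sec:prel} introduces the class functions against which we test.
Characters all of whose constituents are hooks are treated in
Section~\ref{sec:hook} (Proposition~\ref{prop:hook}). Section~\ref{sec:deg}
contains a lower bound for irreducible degrees (Proposition~\ref{prop:deg}),
which is used in Section~\ref{sec:large} to exclude all other constituents when
$n\ge10$ (Proposition~\ref{prop:nonhook}). In Section~\ref{sec:small} we deal
with $n\le9$ and derive the main theorems.

\section{Preliminaries}   \label{sec:prel}

We refer to \cite{JK} for the character theory of symmetric groups. For a
partition $\lam$ we write $\lam'$ for its conjugate, $\ell(\lam)$ for its number
of parts, $f^\lam$ for the degree of $[\lam]$, and
$\bar\lam=(\lam_2,\lam_3,\ldots)$. Inclusion of Young diagrams is written
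$\mu\subseteq\lam$, and $[\lam/\mu]$ is the corresponding skew character.

All class functions of $S_n$ below are real-valued, and $\vhi'$ denotes $\vhi$
multiplied by the sign character. If $\alpha,\beta$ are class functions of
$S_a,S_b$, then $\alpha\beta$ always denotes the class function of $S_{a+b}$
\emph{induced} from $\alpha\boxtimes\beta$. Powers refer to this product too.

We call a class function $\vhi$ of $S_n$ \emph{$2$-supported} if it is zero
outside the set of $2$-elements, and we put $w(\vhi)=\vhi(1)/n!$. If $\alpha$
and $\beta$ are $2$-supported, then so are $\alpha'$ and $\alpha\beta$, and
$w(\alpha\beta)=w(\alpha)w(\beta)$. The next lemma extends the test by linear
characters in \cite[Lemma~2.1]{MZ}.

\begin{lem}   \label{lem:test}
 Let $\chi$ be a character of $S_n$.
 \begin{enumerate}
  \item[\rm(a)] $\chi$ is $\Syl_2$-vanishing of degree $D$ if and only if
   $(\chi,\vhi)=D\,w(\vhi)$ for all $2$-supported class functions $\vhi$.
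  \item[\rm(b)] If $\chi$ is $\Syl_2$-vanishing, $[\lam]$ is a constituent of
   $\chi$, and $\vhi$ is a $2$-supported character, then
   $\chi(1)\ge([\lam],\vhi)/w(\vhi)$.
 \end{enumerate}
\end{lem}

\begin{proof}
For (a), let $\vhi$ run over the characteristic functions of the classes of
$2$-elements. Part (b) follows since $(\chi,\vhi)\ge([\lam],\vhi)$.
\end{proof}

Inducing linear characters of Sylow $2$-subgroups gives the following
$2$-supported characters: $[1]$, with $w=1$; $[2]$ and $[1^2]$, with $w=1/2$;
$$[3,1],\quad[2,1^2],\quad\Phi:=[4]+[2^2]\quad\text{and}\quad\Phi',$$
with $w=1/8$; and, with $w=2^{-7}$, the characters
\begin{align*}
 \Pi_0&=[8]+2[6,2]+[5,2,1]+2[4^2]+2[4,2^2]+[3^2,1^2]+[2^4],\\
 \Pi_1&=[7,1]+[6,2]+[5,3]+[5,2,1]+[4,3,1]+[4,2^2]+[3,2^2,1],\\
 \Pi_2&=[6,1^2]+[5,3]+[5,2,1]+[4,3,1]+[4,2,1^2]+[3^2,2],\\
 \Pi_3&=[5,1^3]+[6,2]+[5,2,1]+[4^2]+[4,3,1]+[4,2^2]+[3^2,1^2].
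\end{align*}
Here $\Pi_0,\Pi_1$ are the plethystic symmetric and exterior squares of $\Phi$,
and $\Pi_3,\Pi_2$ those of $[3,1]$. We only use that they are $2$-supported of
degree $315$, which can also be read off from the character table of $S_8$.

\begin{lem}   \label{lem:Q}
 The virtual characters $\Theta=[4,2]-[2^2,1^2]$ and
 $$Q=[6,2]+[4^2]+[4,2^2]+[3^2,1^2]+[2^4]+[2^2,1^4]-2[4,2,1^2]$$
 are $2$-supported, and $w(\Theta)=w(Q)=0$.
\end{lem}

\begin{proof}
As $\Theta=[4,2]-[4,2]'$, it is zero on even permutations. The character $[4,2]$
has degree $9$, hence $3$-defect zero, so $\Theta$ is also zero on elements of
order divisible by $3$. The remaining elements of $S_6$ are $2$-elements. By
Pieri's rules,
\begin{equation}   \label{eq:Theta}
\begin{split}
 \Theta[2]={}&[6,2]+[5,3]+[5,2,1]+[4^2]+[4,3,1]+[4,2^2]\\
  &-[4,2,1^2]-[3,2^2,1]-[3,2,1^3]-[2^3,1^2],
\end{split}
\end{equation}
and so $Q=\Theta[2]+(\Theta[2])'$.
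\end{proof}

The passage to $A_n$ is the same as in \cite{MZ}.

\begin{lem}   \label{lem:An}
 Let $n\ge2$.
 \begin{enumerate}
  \item[\rm(a)] A character $\psi$ of $A_n$ is $\Syl_2$-vanishing,
   $2$-vanishing, $\Syl_2$-regular or Steinberg-like for $p=2$ if and only if
   $\psi^{S_n}$ has the same property.
  \item[\rm(b)] A character $\chi$ of $S_n$ is induced from $A_n$ if and only if
   $\chi'=\chi$. This holds whenever $\chi$ is $2$-vanishing. If $\chi=\chi'$ is
   multiplicity-free with $r$ self-conjugate constituents, then it is induced
   from exactly $2^r$ characters of $A_n$.
 \end{enumerate}
\end{lem}

\begin{proof}
An element $g\in A_n$ of even order has a cycle of even length, so it commutes
with an odd permutation. Hence $\psi^{S_n}(g)=2\psi(g)$. Also
$\psi^{S_n}(1)=2\psi(1)$, and $\psi^{S_n}$ is zero outside $A_n$. This gives (a).

An irreducible character of $A_n$ induces either to $[\lam]+[\lam']$ with
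$\lam\ne\lam'$, or to $[\lam]$ with $\lam=\lam'$. Each character of the first
kind arises once, and each of the second kind twice. Since odd permutations
have even order, (b) follows.
\end{proof}

\section{Sums of hook characters}   \label{sec:hook}

Let $n\ge2$. The character $\Lambda_i=[n-i,1^i]$ is the $i$th exterior power of
$[n-1,1]$. So if $g\in S_n$ has cycle lengths $l_1,\ldots,l_r$, then
\begin{equation}   \label{eq:P}
 P_g(t):=\sum_{i=0}^{n-1}\Lambda_i(g)t^i
  =\frac1{1+t}\prod_{j=1}^r\bigl(1-(-t)^{l_j}\bigr).
\end{equation}
The values of $\Gamma$ were found by Regev \cite{Re}, and the $2$-vanishing
characters in the next lemma are sums of those constructed in
\cite[Props.~6.7 and~6.9]{MZ}.

\begin{lem}   \label{lem:Gamma}
 Let $\chi=a\Gamma^++b\Gamma^-$ be a character. Then $\chi(1)=(a+b)2^{n-2}$.
 If $a=b$ or $n$ is odd, then $\chi$ is $2$-vanishing. Otherwise
 $\chi'\ne\chi$, and $\chi$ is $\Syl_2$-vanishing if and only if $n$ is not a
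 power of $2$.
\end{lem}

\begin{proof}
We have $2\chi(g)=(a+b)P_g(1)+(a-b)P_g(-1)$. By \eqref{eq:P}, $P_g(1)$ is
$2^{n-1}$ for $g=1$ and is zero for $g$ of even order. The value $P_g(-1)$ is
$n$ if $g$ is an $n$-cycle and zero otherwise. Finally
$\Lambda_i'=\Lambda_{n-1-i}$, so $(\Gamma^+)'=\Gamma^-$ for even $n$.
\end{proof}

\begin{prop}   \label{prop:hook}
 Let $\chi=\sum_{i=0}^{n-1}a_i\Lambda_i$ be a $\Syl_2$-vanishing character with
 $\chi(1)\le2^{n-1}$. Then $\chi=a_0\Gamma^++a_1\Gamma^-$.
\end{prop}

\begin{proof}
Put $s=s(n)$ and $c=\chi(1)/2^{n-1}\le1$. Then $\chi-c\Gamma$ is zero on all
$2$-elements $g$, including $g=1$. So the linear form $t^i\mapsto a_i-c$
annihilates the corresponding polynomials $P_g$. For each $r$ with
$s\le r\le n$ there is a $2$-element $g$ with exactly $r$ cycles, and then $P_g$
has a zero of order exactly $r-1$ at $t=-1$. Hence these polynomials span the
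space of multiples of $(1+t)^{s-1}$ of degree less than $n$. Therefore
$$\sum_{j=0}^{s-1}\binom{s-1}j(a_{i+j}-c)=0\qquad(0\le i\le n-s).$$
This means that $a_i=c+(-1)^iq(i)$ for a real polynomial $q$ of degree at most
$s-2$, with $q=0$ if $s=1$. We have to show that $q$ is constant.

Suppose that $e=\deg q\ge1$. Then
$n\ge2^s-1\ge2^{e+2}-1\ge e(e+4)+2$, so $\{0,\ldots,n-3\}$ contains $e$ disjoint
blocks of $e+4$ consecutive integers. The polynomial $h(x)=q(x+2)-q(x)$ has
degree $e-1$. Hence it is non-zero and of constant sign on one of the blocks,
say on $\{u,\ldots,u+e+3\}$. Now $a_{i+2}-a_i=(-1)^ih(i)$. So for
$u+2\le i\le u+e+3$ the integer $a_i$ lies strictly between $a_{i-2}$ and
$a_{i+2}$, and thus $a_i\ge1$. On the other hand, as $\deg q=e$,
$$\sum_{j=0}^{e+1}\binom{e+1}ja_{u+2+j}=2^{e+1}c\le2^{e+1}.$$
So all these $a_i$ equal $1$. In particular $a_{u+2}=a_{u+4}$, which contradicts
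$h(u+2)\ne0$.
\end{proof}

\section{A lower bound for character degrees}   \label{sec:deg}

Let $\cC$ be the set of partitions $\mu\supseteq(4,2,1^2)$ with
$\mu_1\le|\mu|/2$ and $\ell(\mu)\le|\mu|/2$. It is closed under conjugation. We
call $\mu$ \emph{exceptional} if $\mu$ or $\mu'$ occurs in Table~\ref{tab:exc}.
The degrees in Tables~\ref{tab:exc} and~\ref{tab:good} are given by the hook
length formula. Every entry of Table~\ref{tab:good} satisfies
$f^\mu>2^{|\mu|-1}$.

\begin{table}[ht]
$$\begin{array}{|lr|lr|lr|}
\hline
 \mu&f^\mu&\mu&f^\mu&\mu&f^\mu\\
\hline
 (4,2,1^2)&90& (5,2^3)&825& (6^2,1^2)&7007\\
 (4,3,1^2)&216& (5^2,1^2)&1485& (7^2,1^2)&32032\\
 (4^2,1^2)&300& (6,2^3)&1925& (4^4)&24024\\
 (5,2,1^3)&448& (4^3,1)&3432& &\\
\hline
\end{array}$$
\caption{The exceptional partitions, up to conjugation}   \label{tab:exc}
\end{table}

\begin{table}[ht]
$$\begin{array}{|c|lr|lr|lr|}
\hline
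 |\mu|&\mu&f^\mu&\mu&f^\mu&\mu&f^\mu\\
\hline
 10&(5,2^2,1)&525&(5,3,1^2)&567&(4,3,2,1)&768\\
 11&(5,4,1^2)&1155&(4,3^2,1)&1188&(4^2,2,1)&1320\\
   &(5,3,1^3)&1540&(5,3,2,1)&2310&&\\
 12&(5,3,2^2)&4455&(5,2^3,1)&3520&&\\
 13&(6,5,1^2)&5720&(5^2,2,1)&8580&(5^2,1^3)&5005\\
   &(6,3,2^2)&12012&(6,2^3,1)&9009&&\\
 14&(5,4^2,1)&21021&(4^3,2)&12012&(4^3,1^2)&15015\\
 15&(7,6,1^2)&27027&(6^2,2,1)&50050&(6^2,1^3)&28028\\
 17&(8,7,1^2)&123760&(7^2,2,1)&272272&(7^2,1^3)&148512\\
   &(5,4^3)&204204&&&&\\
\hline
\end{array}$$
\caption{Further members of $\cC$}   \label{tab:good}
\end{table}

\begin{lem}   \label{lem:boundary}
 Let $\mu\in\cC$ with $|\mu|=2d$ and $\mu_1=d\ge6$. If $\mu\ne(6,2^3)$ then
 $f^\mu>2^{2d-1}$.
\end{lem}

\begin{proof}
Put $\nu=\bar\mu$, a partition of $d$ containing $(2,1^2)$. The hook length
formula gives
$$f^\mu=\binom{2d}d\frac{f^\nu}H,\qquad\text{where }
  H=\prod_{j=1}^d\Bigl(1+\frac{\nu'_j}{d-j+1}\Bigr).$$
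For $\nu=(2,1^{d-2})$ this is $b_d:=\binom{2d}d(d-1)^2/(2d-1)$. We have
$b_6=2100>2^{11}$ and
$$\frac{b_{d+1}}{4b_d}=\frac{d^2(2d-1)}{2(d-1)^2(d+1)}>1,$$
so $b_d>2^{2d-1}$ for all $d\ge6$.

Now let $\nu\ne(2,1^{d-2}),(2^3)$. For $d\ge9$, every irreducible character of
$S_d$ other than $[d]$, $[d-1,1]$ and their conjugates has degree at least
$d(d-3)/2$, by Rasala \cite{Ra}. For $d=6,7,8$ the character tables give
$f^\nu\ge9,14,14$ respectively. In all cases $f^\nu\ge(d+3)(d-1)/6$.

To bound $H$, list column by column the $d-3$ nodes of $\nu$ other than the top
three in the first column. The $i$th node of the list lies in a column
$j\le i+1$. Repeated use of $1+x+y\le(1+x)(1+y)$ for $x,y\ge0$ gives
$$H\le\Bigl(1+\frac3d\Bigr)\prod_{i=1}^{d-3}\Bigl(1+\frac1{d-i}\Bigr)
  =\frac{d+3}3.$$
Hence $f^\mu\ge\binom{2d}d(d-1)/2>b_d$.
\end{proof}

The general case follows by induction with the branching rule, a standard
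method for such bounds (compare \cite{Ja}).

\begin{prop}   \label{prop:deg}
 If $\mu\in\cC$ is not exceptional, then $f^\mu>2^{|\mu|-1}$.
\end{prop}

\begin{proof}
We use induction on $N=|\mu|$. Up to conjugation, all members of $\cC$ with
$N\le11$ appear in Tables~\ref{tab:exc} and~\ref{tab:good}. So let $N\ge12$. By
Lemma~\ref{lem:boundary} and conjugation we may assume that $\mu_1<N/2$ and
$\ell(\mu)<N/2$. Call a removable node of $\mu$ \emph{good} if it is not one of
the nodes $(1,4)$, $(2,2)$, $(4,1)$. Removing a good node leaves a member of
$\cC$.

Suppose that $\mu$ has two good nodes. If neither of the two resulting
partitions is exceptional, then $f^\mu>2\cdot2^{N-2}$ by the branching rule and
induction. Otherwise $\mu$ arises by adding a node to an exceptional partition
of size at least $11$. Up to conjugation, all such $\mu$ with
$\mu_1,\ell(\mu)<N/2$ are listed in Table~\ref{tab:good}.

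Suppose now that $\mu$ has at most one good node. The node $(2,2)$ is not
removable, since otherwise $\mu_1+\ell(\mu)=N$. The nodes $(1,4)$ and $(4,1)$
are not both removable, since otherwise $\mu\subseteq(4,3^2,1)$ and $N\le11$.
So, up to conjugation, $\mu$ is one of $(a^2,1^2)$, $(a^3,1)$, $(a^b)$ with
$a,b\ge4$. Replacing $a$ by $a+1$ adds $2$, $3$, $b$ nodes respectively. By the
hook length formula it multiplies the degree by
$$\frac{(2a+4)(2a+3)(a+2)}{(a+4)(a+1)a}\ge4,\qquad
  \frac{(3a+4)(3a+3)(3a+2)}{(a+4)(a+2)a}\ge8,$$
and $\prod_{i=1}^b(ab+i)/(a+i)\ge2^b$ respectively. Thus it is enough to
consider $(8^2,1^2)$, $(5^3,1)$ and $(5^4)$. Their degrees are $143208>2^{17}$,
$60060>2^{15}$ and $1662804>2^{19}$.
\end{proof}

\section{Symmetric groups of degree at least 10}   \label{sec:large}

Throughout this section $n\ge10$, and $\chi$ is a $\Syl_2$-vanishing character
of $S_n$ with a constituent that is not labelled by a hook.

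\begin{lem}   \label{lem:spread}
 The character $\chi$ has a constituent $[\lam]$ with
 $\lam\supseteq(4,2,1^2)$ and $\max\{\lam_1,\ell(\lam)\}<3n/4$.
\end{lem}

\begin{proof}
Let $\vhi$ be a $2$-supported character of $S_{n-8}$. By Lemmas~\ref{lem:test}
and~\ref{lem:Q} we have $(\chi,Q\vhi)=0$. Hence
\begin{equation}   \label{eq:key}
 2\,(\chi,[4,2,1^2]\vhi)\ge(\chi,[\nu]\vhi)
\end{equation}
whenever $\nu$ or $\nu'$ is one of $(6,2)$, $(4^2)$, $(4,2^2)$.

Every non-hook partition $\kappa$ of $n$ contains $(4,2,1^2)$ or one of these
$\nu$. To see this we may assume $\kappa_1\ge\ell(\kappa)$, so that
$\kappa_1\ge4$. If $\ell(\kappa)\ge4$ then $\kappa\supseteq(4,2,1^2)$, and if
$\kappa_3\ge2$ then $\kappa\supseteq(4,2^2)$. Otherwise
$\kappa_1+\kappa_2\ge9$, and $\kappa$ contains $(6,2)$ or $(4^2)$. Therefore
\eqref{eq:key} with $\vhi=[1]^{n-8}$ shows that $\chi$ has a constituent
$[\lam]$ with $\lam\supseteq(4,2,1^2)$.

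Choose such a $\lam$ with $\max\{\lam_1,\ell(\lam)\}$ minimal. After replacing
$\chi$ by $\chi'$ if necessary, this maximum is $\lam_1=n-d$, where $d\ge4$.
Assume that $4d\le n$. Write $n-4-2d=2c+e$ with $c\ge0$ and $e\in\{0,1\}$, and
take
$$\vhi=[1^2]^{d-2}[2]^c[1]^e.$$
We can build $\lam$ from $(6,2)$ as follows. First add, $d-2$ times, one node to
the first row together with one node below the first row. Then add $2c+e$ nodes
to the first row. So $[\lam]$ occurs in $[6,2]\vhi$ by Pieri's rules. By
\eqref{eq:key}, some constituent $[\kappa]$ of $\chi$ occurs in
$[4,2,1^2]\vhi$. Again by Pieri's rules, $\kappa\supseteq(4,2,1^2)$ and
\begin{align*}
 \kappa_1&\le4+(d-2)+2c+e=n-d-2,\\
 \ell(\kappa)&\le4+2(d-2)+c+e\le d+(n-3)/2<n-d.
\end{align*}
This contradicts the choice of $\lam$. Hence $4d>n$.
\end{proof}

\begin{prop}   \label{prop:nonhook}
 We have $\chi(1)>2^{n-1}$.
\end{prop}

\begin{proof}
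Let $\lam$ be as in Lemma~\ref{lem:spread}. We are free to replace $\chi,\lam$
by $\chi',\lam'$, so assume $\lam_1\ge\ell(\lam)$, and put $d=n-\lam_1>n/4$. For
$n/2\le N\le n$ let $k=n-N$. Let $K_N$ be the number of semistandard
$\lam$-tableaux in which each of $1,\ldots,k$ occurs twice and each of
$k+1,\ldots,N$ occurs once. By Young's rule $K_N=([\lam],[2]^k[1]^{N-k})$, so
Lemma~\ref{lem:test}(b) gives
\begin{equation}   \label{eq:K}
 \chi(1)\ge2^{n-N}K_N.
\end{equation}
Thus we are done if $K_N>2^{N-1}$ for some $N$.

\smallskip
(i) \emph{Reduction to exceptional partitions.}
If $\lam_1\le n/2$, put $\mu=\lam$ and $N=n$. If $\lam_1>n/2$, put
$\mu=(d,\lam_2,\lam_3,\ldots)$ and $N=2d$. In both cases $\mu\in\cC$ and
$|\mu|=N\ge n/2$. Given a standard $\mu$-tableau, insert second copies of
$1,\ldots,k$ into its first row, keeping that row weakly increasing. No entry
of the first row increases, so the result is a semistandard $\lam$-tableau. This
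map is injective, whence $K_N\ge f^\mu$.

By Proposition~\ref{prop:deg} we may therefore assume that $\mu$ is
exceptional. If $\lam_1>n/2$ then $\mu_1=|\mu|/2$, so $\mu$ is one of
$(4,2,1^2)$, $(5,2,1^3)$, $(6,2^3)$. We are left with the partitions
\begin{equation}   \label{eq:fam}
\begin{gathered}
 (n-4,2,1^2)\quad(10\le n\le15),\qquad(n-5,2,1^3)\quad(11\le n\le19),\\
 (n-6,2^3)\quad(12\le n\le23),
\end{gathered}
\end{equation}
and, up to conjugation, with $(5,2,1^3)$ and the seven partitions in
Table~\ref{tab:test}.

\smallskip
(ii) \emph{The partitions \eqref{eq:fam}.}
Let $k\ge1$. The first row of a tableau starts with $1,1$, and $\lam_2=2$. So
$K_N$ is the number of semistandard $\bar\lam$-tableaux with entries in
$\{2,\ldots,N\}$ that use each of $2,\ldots,k$ at most twice and the other
entries at most once. For $\bar\lam=(2,1^{d-2})$ at most one entry can be
repeated, and
$$K_N=(d-1)\binom{N-1}d+(k-1)\binom{N-2}{d-2}.$$
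For $\bar\lam=(2^3)$, the tableaux with distinct entries give
$K_N\ge5\binom{N-1}6$. The following choices of $N$ yield $K_N>2^{N-1}$:
$$\begin{array}{|c|cc|cc|cc|}
\hline
 \bar\lam&\multicolumn{2}{c|}{(2,1^2)}&\multicolumn{2}{c|}{(2,1^3)}
  &\multicolumn{2}{c|}{(2^3)}\\
 n&10&11,\ldots,15&11&12,\ldots,19&12&13,\ldots,23\\
\hline
 N&6&8&9&10&11&12\\
 K_N\ge&33&135&259&560&1050&2310\\
\hline
\end{array}$$

\smallskip
(iii) \emph{The partition $\lam=(5,2,1^3)$.}
Here
$$[\lam/(2)]=[5,1^3]+[4,2,1^2]+[4,1^4]+[3,2,1^3].$$
By the Littlewood--Richardson rule these four characters occur in
$[3,1][2,1^2]$ with multiplicities $1,2,1,1$. So Lemma~\ref{lem:test}(b) with
$\vhi=[3,1][2,1^2][2]$ gives $\chi(1)\ge5\cdot2^7>2^9$.

\smallskip
(iv) \emph{The remaining seven partitions.}
Apply Lemma~\ref{lem:test}(b) to $\vhi=\Pi_0\beta$, with $\beta$ as in
Table~\ref{tab:test}. We have
$$([\lam],\Pi_0\beta)=\sum_\nu(\Pi_0,[\nu])\,([\lam/\nu],\beta).$$
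Keeping only the terms $\nu$ shown in the table gives the bound in its last
column, which exceeds $2^{n-1}$ in every case.
\end{proof}

\begin{table}[ht]
$$\begin{array}{|c|l|l|l|l|l|}
\hline
 n&\lam&\beta&\nu&[\lam/\nu]&\chi(1)\ge\\
\hline
 10&(4^2,1^2)&[1^2]&(4^2),\ (3^2,1^2)&[1^2],\ [1^2]&(2+1)\cdot2^8\\
 11&(5,2^3)&[2][1]&(4,2^2),\ (2^4)&[2][1],\ [3]&(4+1)\cdot2^8\\
 12&(5^2,1^2)&\Phi'&(4^2)&[1^2][1^2]&4\cdot2^{10}\\
 13&(4^3,1)&\Phi[1]&(4^2),\ (4,2^2)&[4,1],\ [2^2][1]&(2+4)\cdot2^{10}\\
 14&(6^2,1^2)&\Phi[1^2]&(4^2)&[2^2][1^2]&6\cdot2^{11}\\
 16&(7^2,1^2)&\Pi_0&(4^2)&[3^2][1^2]&4\cdot2^{14}\\
 16&(4^4)&\Pi_0&(4^2)&[4^2]&4\cdot2^{14}\\
\hline
\end{array}$$
\caption{Bounds for the remaining exceptional constituents}   \label{tab:test}
\end{table}

\section{Symmetric groups of small degree and the main theorems}
\label{sec:small}

\begin{prop}   \label{prop:small}
 Let $n\le9$. The $\Syl_2$-regular characters of $S_n$ with a non-hook
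 constituent are:
 \begin{enumerate}
  \item[\rm(1)] for $n=4$, the character $[3,1]+[2^2]+[2,1^2]$;
  \item[\rm(2)] for $n=6$, the characters $[3,2,1]$, $\Delta_6$ and $\Delta_6'$,
   where $\Delta_6=[4,1^2]+[2^3]+[1^6]$;
  \item[\rm(3)] for $n=8$, the character
   $\Delta_8=\Gamma-[6,1^2]-[3,1^5]+[3^2,2]$ and the four characters
   $\xi+\eta'$ with $\xi,\eta\in\{[5,2,1],\ [8]+[5,3]+[5,1^3]\}$; and
  \item[\rm(4)] for $n=9$, the character
   $\Delta_9=[8,1]+[5,1^4]+[2,1^7]+[3^3]$.
 \end{enumerate}
 The Steinberg-like ones among them are the character in {\rm(1)}, $[3,2,1]$,
 and $[5,2,1]+[3,2,1^3]$.
\end{prop}

The three Steinberg-like characters were already found in
\cite[Lemma~6.11]{MZ}.

\begin{proof}
Let $\chi$ be $\Syl_2$-regular and put $c_\lam=(\chi,[\lam])$. We use
Lemma~\ref{lem:test}(a) throughout. For odd $n$, a character of $S_n$ is
$\Syl_2$-regular if and only if its restriction to $S_{n-1}$ is. For $n\le3$ all
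partitions are hooks.

Let $n=4$. The characters $\Phi,\Phi',[3,1],[2,1^2]$ form a basis of the
$2$-supported class functions, so the condition is that $\chi$ has inner product
$1$ with each. The solutions are $\Gamma$ and the character in (1).

Let $n=5$. If $[3,2]$ occurs in $\chi$, then $\chi-[3,2]$ restricts to
$[2,1^2]$. But $S_5$ has no irreducible character of degree $3$. The same
argument for $\chi'$ excludes $[2^2,1]$.

Let $n=6$. Both $\chi$ and $\chi'$ have inner product $1$ with each of
\begin{align*}
 \Phi[2]&=[6]+[5,1]+2[4,2]+[3,2,1]+[2^3],\\
 \Phi[1^2]&=[5,1]+[4,1^2]+[3^2]+[3,2,1]+[2^2,1^2],\\
 {}[3,1][1^2]&=[4,2]+[4,1^2]+[3,2,1]+[3,1^3].
\end{align*}
So $[4,2]$ and $[2^2,1^2]$ do not occur. If $[3,2,1]$ occurs, then it equals
$\chi$ by degrees; it has $2$-defect zero and so is Steinberg-like. Otherwise,
replacing $\chi$ by $\chi'$ if necessary, $[4,1^2]$ occurs once and $[3,1^3]$,
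$[5,1]$, $[3^2]$ do not occur. Then exactly one of $[6],[2^3]$ occurs, and
exactly one of $[1^6],[2,1^4]$. As $\chi(1)=16$, we get $\chi=\Gamma^+$ or
$\chi=\Delta_6$. The latter is the image of $\Gamma^-$ under an outer
automorphism of $S_6$, so it is $\Syl_2$-regular. It is not $2$-vanishing, since
$\Delta_6'\ne\Delta_6$.

Let $n=7$. The non-hook characters of degree at most $16$ are $[5,2]$, $[4,3]$
and their conjugates. Their restrictions to $S_6$ contain $[4,2]$ or
$[2^2,1^2]$, so they do not occur.

Let $n=8$. There are ten classes of $2$-elements. Each of the eight characters
$\Pi_i,\Pi_i'$ involves exactly one hook, and these hooks are distinct. The
functions $Q$ and $\Theta[2]$ involve no hook and are not proportional. So these
ten functions form a basis of the $2$-supported class functions. Thus a
character $\chi$ is $\Syl_2$-regular if and only if
$$(\chi,\Pi_i)=(\chi,\Pi_i')=1\quad(0\le i\le3),\qquad
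  (\chi,Q)=(\chi,\Theta[2])=0.$$
The equations for $\Pi_0,\Pi_0'$ exclude $[6,2]$, $[4^2]$, $[4,2^2]$ and their
conjugates, and then $Q$ excludes $[4,2,1^2]$. By \eqref{eq:Theta} the last
equation becomes
$$\eps:=c_{(5,3)}+c_{(5,2,1)}+c_{(4,3,1)}
  =c_{(2^3,1^2)}+c_{(3,2,1^3)}+c_{(3,2^2,1)}.$$
From $\Pi_1$ we get $\eps+c_{(3,2^2,1)}\le1$, so $c_{(3,2^2,1)}=0$. By symmetry
$c_{(4,3,1)}=0$. From $\Pi_2$ we get $\eps+c_{(3^2,2)}\le1$. This leaves six
choices for the non-hook part of $\chi$. For each of them the equations for
$\Pi_i,\Pi_i'$ have a unique solution in the hook multiplicities. We obtain
$\Gamma$ and $\Delta_8$ if $\eps=0$, and the four characters $\xi+\eta'$ if
$\eps=1$.

The class function
$$[3^2]\bigl([2]-[1^2]\bigr)=[5,3]+[3^2,2]-[4^2]-[3^2,1^2]$$
is supported on permutations with a $2$-cycle. So if $\chi$ is $2$-vanishing,
this function is orthogonal to $\chi$ and $\chi'$. In (3) this leaves only
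$[5,2,1]+[3,2,1^3]$. That character is Steinberg-like, being induced from a
character of $A_8$ of $2$-defect zero.

Let $n=9$. A non-hook partition of $9$ other than $(3^3)$ contains one of
$(6,2)$, $(4^2)$, $(4,3,1)$, $(4,2^2)$, $(4,2,1^2)$ or their conjugates, so it
is excluded by restriction to $S_8$. If $[3^3]$ occurs, then
$\chi|_{S_8}=\Delta_8$. Hence $\chi=[3^3]+\sum_{i=0}^8a_i\Lambda_i$ with
$$(a_0+a_1,a_1+a_2,\ldots,a_7+a_8)=(1,1,0,1,1,0,1,1).$$
The only non-negative solution gives $\chi=\Delta_9$. This character is not
$2$-vanishing, because $\Delta_8$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:gap}$]
Suppose that $\chi$ is $\Syl_2$-vanishing. By Proposition~\ref{prop:nonhook} all
its constituents are hooks. By Proposition~\ref{prop:hook} it equals
$a\Gamma^++b\Gamma^-$, where $a+b\le2$. Now Lemma~\ref{lem:Gamma} gives both
directions of the theorem.
\end{proof}

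\begin{thm}   \label{thm:Sn}
 Let $n\ge2$. A character $\chi$ of $S_n$ is $\Syl_2$-regular if and only if one
 of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $n=2^k$ and $\chi=\Gamma$;
  \item[\rm(2)] $n=2^k+2^l$ with $k>l\ge0$, and $\chi\in\{\Gamma^+,\Gamma^-\}$; or
  \item[\rm(3)] $\chi$ is one of the ten characters in
   Proposition~$\ref{prop:small}$.
 \end{enumerate}
 It is Steinberg-like precisely in case {\rm(1)}, in case {\rm(2)} with $l=0$,
 and for the three characters named at the end of Proposition~$\ref{prop:small}$.
\end{thm}

\begin{proof}
We have $|S_n|_2=2^{n-s(n)}\le2^{n-1}$. Characters with a non-hook constituent
are therefore covered by Propositions~\ref{prop:nonhook} and~\ref{prop:small}.
By Proposition~\ref{prop:hook}, any other $\Syl_2$-regular character is
$a\Gamma^++b\Gamma^-$ with $a+b=2^{2-s(n)}$. Thus $s(n)\le2$, and the result
follows from Lemma~\ref{lem:Gamma} and Lemma~\ref{lem:An}(b).
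\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:An}$]
By Lemma~\ref{lem:An} we need the characters $\chi$ in Theorem~\ref{thm:Sn} with
$\chi'=\chi$. For $n\ge5$ these are $\Gamma$ for $n=2^k$, $\Gamma^\pm$ for
$n=2^k+1$, the character $[3,2,1]$, the two characters $\xi+\xi'$ of $S_8$, and
$\Delta_8$, $\Delta_9$. All are multiplicity-free. Each of $\Gamma^+$, $[3,2,1]$
and $\Delta_8$ has one self-conjugate constituent, $\Delta_9$ has two, and the
others have none. This gives the list and the numbers of characters. The last
assertion follows from Lemma~\ref{lem:An}(a) and Theorem~\ref{thm:Sn}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:min}$]
The degrees in (a) and (b) are attained by $\Gamma$, $\Gamma^+$ or $[3,2,1]$.
Hence those in (c) are attained, by Lemma~\ref{lem:An}. By the same lemma it
remains to prove the lower bound in (a), and to show that $\chi(1)\ge m_n$ for
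every $\Syl_2$-vanishing character $\chi=\chi'$ of $S_n$.

For $n\ge10$ both follow from Theorem~\ref{thm:gap} and Lemma~\ref{lem:Gamma}.
For $n\le9$, $n\ne7$, both bounds equal $|S_n|_2$, which divides the degree of
every $\Syl_2$-vanishing character. For $n=7$ both equal $2|S_7|_2$, and $S_7$
has no $\Syl_2$-regular character by Theorem~\ref{thm:Sn}.
\end{proof}

\end{document}
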